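\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\tsr}{\otimes}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\chr}{\operatorname{char}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Quantum projective spaces as graded twisted tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Artin-Schelter regular algebras, twisted tensor products, superpotentials, Sklyanin algebras}
\subjclass[2020]{16S37, 16S38, 16W50}

\begin{abstract}
Let $\K$ be an algebraically closed field. We prove that a quantum $\PP^{n-1}$ is a graded twisted tensor product of a quantum $\PP^{n-2}$ and $\K[z]$ if and only if a nonzero partial derivative of its superpotential omits a variable. We deduce, in every characteristic, exactly which quantum $\PP^2$'s are twisted tensor products of smaller quantum projective spaces, both up to isomorphism and up to graded Morita equivalence. In characteristic $0$ we settle the isomorphism question, with arbitrary factors, for the Sklyanin algebras of every dimension and for twists of regular graded Clifford algebras.
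\end{abstract}

\maketitle

\section{Introduction}

The twisted tensor products of \v{C}ap, Schichl and Van\v{z}ura \cite{CSV} play the role of products of noncommutative spaces. In noncommutative projective geometry the basic spaces are the quantum projective spaces. By a \emph{quantum $\PP^{n-1}$} we mean a noetherian Koszul Artin-Schelter regular algebra of global dimension $n\ge1$. Call such an algebra \emph{decomposable} if it is a graded twisted tensor product of two quantum projective spaces. In these terms, Conner and Goetz \cite{CG2} asked:

\begin{quotation}
Which quantum projective spaces are decomposable?
\end{quotation}

Using the list of twisting maps in \cite{CG1}, they found all quantum $\PP^2$'s with factors $\K[x,y]$ and $\K[z]$ when $\chr\K\ne2$. They also showed that an elliptic three-dimensional Sklyanin algebra $S(a,b,c)$ can be decomposable only if $a=b$ (for $\chr\K\neq2,3$), and that it is decomposable in that case (for $\chr\K=0$). This left open the remaining planes, the small characteristics, and all higher dimensions.

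Our first theorem answers the question in every dimension and characteristic when one factor is $\K[z]$. A quantum $\PP^{n-1}$ with degree-one part $V$ has a twisted superpotential $w\in V^{\tsr n}$. For $q\in V^*$, the partial derivative $\partial_qw$ is obtained by applying $q$ to the first tensor factor.

\begin{thm}[Theorem \ref{hyperplane}]\label{intro1}
Let $A$ be a quantum $\PP^{n-1}$ with $n\ge2$, and let $B$ be the subalgebra generated by a proper subspace $W$ of $V=A_1$. The following are equivalent.
\begin{enumerate}
\item $A$ is a graded twisted tensor product of $B$ and $\K[z]$ for some $z\in V$.
\item $B$ is a quantum $\PP^{n-2}$.
\item $\partial_qw\in W^{\tsr(n-1)}$ for some nonzero $q\in V^*$.
\end{enumerate}
\end{thm}

Condition (1) imposes a requirement in every degree, while (3) amounts to finitely many bilinear equations. For planes these equations can be solved in terms of the point scheme $E$ and its automorphism $\sigma$, and the answer is complete.

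\begin{thm}[Theorem \ref{planes}]\label{intro2}
Let $A$ be a quantum $\PP^2$, in any characteristic.
\begin{enumerate}
\item $A$ is indecomposable if and only if either $E$ is a triangle whose sides $\sigma$ permutes cyclically, or $E$ is an elliptic curve and $\sigma$ is translation by a point $\tau$ with $2\tau\ne0$.
\item The graded Morita class of $A$ contains no decomposable algebra if and only if $E$ is an elliptic curve, $\sigma$ is translation by $\tau$, and the identity is the only group automorphism of $E$ that fixes $3\tau$.
\end{enumerate}
\end{thm}

In the terminology of \cite{IM1,Mat}, only type $S_3$ and type EC, subtype A, contain indecomposable algebras. The proof does not use those classifications. Part (2) uncovers an exception to a remark made in \cite{CG2}; see Remark \ref{exception}.

We then allow both factors to be arbitrary. The next theorem extends the results of \cite{CG2} on Sklyanin algebras to all dimensions.

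\begin{thm}[Theorem \ref{sklyanin}]\label{intro3}
Assume $\chr\K=0$ and $n\ge3$. The $n$-dimensional Sklyanin algebra $A_n(E,\tau)$ is decomposable if and only if $n\tau=0$, or $2d\tau=0$ for a divisor $d<n$ of $n$, or $n=4$ and $8\tau=0$.
\end{thm}

Theorem \ref{intro1} suggests that a quantum projective space might be decomposable whenever two complementary subspaces of $V$ generate quantum projective spaces. This is false: Example \ref{counter} is an indecomposable quantum $\PP^3$ containing two complementary quantum $\PP^1$'s. When both factors have global dimension at least two, we obtain a criterion for twisted Clifford algebras (Theorem \ref{clifford}) and for Sklyanin algebras, but not for all quantum projective spaces.

Section 2 collects definitions and quoted results. Theorem \ref{intro1} is proved in Section 3 and applied to planes in Section 4. Twists of graded Clifford algebras are treated in Section 5, and Sklyanin algebras in Section 6.

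\section{Preliminaries}

The field $\K$ is algebraically closed. Graded algebras are connected and finitely generated in degree one. Such an algebra $A$ is \emph{Artin-Schelter regular} \cite{AS} if it has finite global dimension $n$, polynomial growth, and $\Ext^*_A(\K,A)$ is one-dimensional and concentrated in cohomological degree $n$. The only quantum $\PP^0$ is $\K[z]$. In dimension at most three, quadratic regular algebras are noetherian and Koszul \cite{AS,ATV}, so our quantum $\PP^1$'s and $\PP^2$'s are those of \cite{CG2}.

\subsection{Graded twisted tensor products}
An algebra $A$ is a \emph{graded twisted tensor product} of graded subalgebras $B$ and $C$ if multiplication $B\tsr C\to A$ is bijective. The Hilbert series then satisfy $H_A=H_BH_C$.

\begin{lemma}\label{hilbert}
Suppose $H_A=(1-t)^{-n}$ and $A$ is a graded twisted tensor product of quantum projective spaces $B$ and $C$. Then $H_B=(1-t)^{-m}$, where $m=\dim B_1$ is the global dimension of $B$. The same holds for $C$.
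\end{lemma}

\begin{proof}
By Koszulity, $1/H_B$ and $1/H_C$ are polynomials with constant term $1$ whose degrees are the global dimensions. Their product is $(1-t)^n$.
\end{proof}

\subsection{Koszul duality}
Let $A=T(V)/\langle R\rangle$ be quadratic, with dual $\Lambda=A^!=T(V^*)/\langle R^\perp\rangle$. The linear dual of $\Lambda_i$ is
$$K_i=K_i(A)=\bigcap_{j}V^{\tsr j}\tsr R\tsr V^{\tsr(i-j-2)},\qquad K_0=\K,\quad K_1=V.$$
The algebra $A$ is Koszul exactly when the Koszul complex $K_\bullet\tsr A$, or equivalently $A\tsr K_\bullet$, resolves $\K$ \cite[Chapter 2]{PP}. A Koszul algebra of global dimension $n$ and polynomial growth is regular if and only if $\Lambda$ is Frobenius, with socle $\Lambda_n$ \cite{Sm2}.

Let $A$ be a quantum $\PP^{n-1}$. Its \emph{superpotential} is a basis vector $w$ of $K_n$. Let $\epsilon:\Lambda\to\K$ be evaluation at $w$ in degree $n$ and zero in other degrees. The form $\epsilon(ab)$ is nondegenerate, and there is a graded automorphism $\nu$ of $\Lambda$ with
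$$\epsilon(ab)=\epsilon(b\,\nu(a)).$$
By nondegeneracy, $q\mapsto\partial_qw$ is an isomorphism $V^*\to K_{n-1}$.

If $\phi$ is a graded automorphism of $A$, the \emph{twist} $A^\phi$ has product $a\circ b=a\,\phi^{\deg a}(b)$ and relations $(1\tsr\phi^{-1})R$. It is again a quantum $\PP^{n-1}$ \cite{Z}.

\subsection{Noncommutative projective geometry}
Let $A$ be a quantum $\PP^2$. By \cite{ATV}, $H_A=(1-t)^{-3}$, and the zero locus of $R$ in $\PP(V^*)\times\PP(V^*)$ is the graph of an automorphism $\sigma$ of a scheme $E$, which is $\PP^2$ or a cubic divisor. Thus nonzero $p,q\in V^*$ satisfy $pq=0$ in $\Lambda$ exactly when $p\in E$ and $q=\sigma(p)$ as points of $\PP^2$. In particular $\nu$ preserves $E$ and commutes with $\sigma$.

Two graded algebras are \emph{graded Morita equivalent} if their categories of graded modules are equivalent. We use the following consequence of \cite{Z} and \cite[Theorem 4.7]{Mo1}.

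\begin{thm}\label{morita}
Let $A$ be a quantum $\PP^2$ whose point scheme $E$ is a reduced cubic. Up to isomorphism, the algebras graded Morita equivalent to $A$ are the quantum $\PP^2$'s with data $(E,\sigma')$, where $\sigma'$ ranges over all automorphisms of $E$ such that $(\sigma')^i\sigma^{-i}$ extends to $\PP^2$ for every $i\in\Z$.
\end{thm}

\section{Twisted tensor products with $\K[z]$}

In this section $A=T(V)/\langle R\rangle$ is a quantum $\PP^{n-1}$ with $n\ge2$, and $W\subsetneq V$ generates the subalgebra $B$. Let $I$ be the ideal of $\Lambda$ generated by $W^\perp\subset V^*$.

\begin{thm}\label{hyperplane}
The following are equivalent.
\begin{enumerate}
\item $A$ is a graded twisted tensor product of $B$ and $\K[z]$ for some $z\in V$.
\item $B$ is a quantum $\PP^{n-2}$.
\item $\partial_qw\in W^{\tsr(n-1)}$ for some nonzero $q\in V^*$.
\item $qI=0$ for some nonzero $q\in V^*$.
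\end{enumerate}
When they hold, $W$ is a hyperplane.
\end{thm}

Condition (2) is left-right symmetric, so the order of the two factors in (1) does not matter. The proof is given at the end of the section.

The main step shows that (4) produces an exact complex of rank-one free $\Lambda$-modules. Complexes of this shape were attached to point modules in \cite{Sm2,Mo2}, and their exactness is studied in \cite{HWY}. In commutative algebra they arise from exact zero divisors \cite{HS}. Here exactness will follow from periodicity and the noetherian property.

\begin{lemma}\label{exact}
Suppose $qI=0$ with $0\ne q\in V^*$. Then $W^\perp=\K p$ is one-dimensional. For $i\in\Z$ put $p_{2i-1}=\nu^i(q)$ and $p_{2i}=\nu^i(p)$.
\begin{enumerate}
\item The rule $e_jv=p_j(v)e_{j+1}$, for $v\in V$, defines a right $A$-module $M=\bigoplus_{j\ge0}\K e_j$. It is isomorphic to $A/WA$ and has a linear free resolution.
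\item $I=p\Lambda=\Lambda p=\{a\in\Lambda: qa=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $b\in I$ and $a\in\Lambda$ we have $\epsilon(b\,\nu(q)\nu(a))=\epsilon(qab)=0$. Hence $I\nu(q)=0$. Consequently any two adjacent factors of
$$I_1\tsr\nu(q)\tsr\nu(I_1)\tsr\nu^2(q)\tsr\cdots\tsr\nu^{i-1}(I_1)\tsr\nu^i(q)$$
multiply to zero in $\Lambda$. This space of functionals on $V^{\tsr 2i}$ therefore lies in $A_{2i}^*$, and $\dim A_{2i}\ge(\dim I_1)^i$. Polynomial growth forces $I_1=W^\perp$ to be a line $\K p$. We now have $p_jp_{j+1}=0$ for all $j$, so $M$ is a well-defined module, generated by $e_0$.

The complex $M\tsr K_\bullet$ computes $\Tor^A(M,\K)$. Its differential $e_j\tsr K_i\to e_{j+1}\tsr K_{i-1}$ is the transpose of left multiplication by $p_j$. So for $j\ge1$ the dual of $\Tor^A_i(M,\K)_{i+j}$ is the homology of
\begin{equation}\label{complex}
\Lambda_{i-1}\xrightarrow{\ p_j\cdot\ }\Lambda_i\xrightarrow{\ p_{j-1}\cdot\ }\Lambda_{i+1}.
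\end{equation}
Since $A$ is noetherian of finite global dimension, $\Tor^A(M,\K)$ is finite-dimensional. Thus \eqref{complex} is exact for all $i$ once $j$ is large. But $\nu$ carries the complex with index $j$ to the one with index $j+2$. Hence \eqref{complex} is exact for every $j\in\Z$, and $M$ has a linear resolution. In particular its relations have degree one, so $M\cong A/WA$.

Exactness for $j=0$ says that the right annihilator of $q$ is $p\Lambda$. This annihilator contains $I$, and $I\supseteq p\Lambda$, so all three agree. The same argument with left modules shows that the left annihilator of $\nu(q)$ is $\Lambda p$. As $I\nu(q)=0$, we get $I=\Lambda p$.
\end{proof}

\begin{prop}\label{free}
Under the hypothesis of Lemma \ref{exact}, $B$ is a quantum $\PP^{n-2}$ and $A$ is free as a left $B$-module.
\end{prop}

\begin{proof}
Let $B'=T(W)/\langle R\cap(W\tsr W)\rangle$, which maps onto $B$. Its quadratic dual is $\Lambda/I$. Since $I=p\Lambda$,
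$$K_i(B')=I_i^\perp=K_i\cap(W\tsr V^{\tsr(i-1)})\qquad(i\ge1).$$
Write the linear resolution of $M$ as $T_\bullet\tsr A$, with $T_0=\K$ and $T_1=W$. Exactness in internal degree $i+1$ gives $T_{i+1}=(T_i\tsr V)\cap(T_{i-1}\tsr R)$. By induction $T_i=K_i(B')$. Thus the resolution of $M$ is obtained from the Koszul complex of $B'$ by applying $-\tsr_{B'}A$.

For any quadratic algebra, the terms of degree $0,1,2$ of the Koszul complex begin a free resolution of $\K$. Therefore $\Tor^{B'}_1(\K,A)=0$, and the graded left $B'$-module $A$ is free. It follows that $B'\to A$ is injective, so $B'=B$. It also follows that the Koszul complex of $B$ is a resolution, so $B$ is Koszul.

By Lemma \ref{exact}(2), left multiplication by $q$ identifies $B^!=\Lambda/I$ with the right ideal $q\Lambda$, whose socle is $\Lambda_n$. So $B^!$ has a one-dimensional right socle, in degree $n-1$, and is Frobenius. Being a subalgebra of $A$, the algebra $B$ has polynomial growth. Hence it is regular of dimension $n-1$.

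By symmetry $A$ is also free as a right $B$-module. Faithful flatness on both sides implies that $B$ is noetherian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyperplane}]
(3)$\Leftrightarrow$(4). We have $\partial_qw\in W^{\tsr(n-1)}$ if and only if $\epsilon(qI_{n-1})=0$. Since $qI$ is a graded right ideal, nondegeneracy makes this equivalent to $qI=0$.

(2)$\Rightarrow$(3). The nonzero space $K_{n-1}(B)$ lies in $K_{n-1}\cap W^{\tsr(n-1)}$, and every element of $K_{n-1}$ is a partial derivative of $w$.

(4)$\Rightarrow$(2). This is Proposition \ref{free}.

(4)$\Rightarrow$(1). As $A$ is free over $B$ and $\K\tsr_BA=M$, the powers of $z\in V$ form a $B$-basis of $A$ exactly when their images form a basis of $M$. Now
$$e_0z^j=p_0(z)\cdots p_{j-1}(z)\,e_j,$$
so we need $p_j(z)\ne0$ for all $j\ge0$. Fix a basis of $V$. Let $\K_0$ be the subfield generated by the coordinates of $p$ and $q$ and the matrix entries of $\nu|_{V^*}$. Every $p_j$ is a nonzero form defined over $\K_0$. An algebraically closed field is not finitely generated, so $[\K:\K_0]=\infty$. Any $z$ whose coordinates are linearly independent over $\K_0$ will do.

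(1)$\Rightarrow$(4). Here $V=W\oplus\K z$; write $W^\perp=\K p$. In degree two, multiplication is an isomorphism $B_2\oplus(W\tsr z)\oplus\K z^2\to A_2$. Hence $R\cap(W\tsr V)\subseteq W\tsr W$, and $WV$ has codimension one in $A_2$.

The annihilators of $p\Lambda_1$ and $\Lambda_1p$ in $R=\Lambda_2^*$ are $R\cap(W\tsr V)$ and $R\cap(V\tsr W)$. So $\Lambda_1p\subseteq p\Lambda_1$, and therefore $I=p\Lambda$. The dual of $A_2/WV$ is $\{a\in\Lambda_1:pa=0\}$, so
$$\dim\Lambda_1p\le\dim p\Lambda_1=\dim V-1.$$
Thus $qp=0$ for some nonzero $q\in\Lambda_1$, and $qI=qp\Lambda=0$.
\end{proof}

\section{Quantum projective planes}

In this section $A$ is a quantum $\PP^2$ with data $(E,\sigma)$, and $\chr\K$ is arbitrary. If $E$ is smooth, we put the origin $O$ at a flex. The results are summarized in Table \ref{table} and the theorem below.

\begin{table}[h]
\caption{Decomposability of quantum $\PP^2$'s}\label{table}
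\begin{tabular}{|l|l|c|c|}
\hline
$E$ & $\sigma$ & Decomposable & Up to Morita equivalence\\
\hline
smooth cubic & translation by $\tau$ & iff $2\tau=0$ & iff $(*)$ holds\\
smooth cubic & not a translation & yes & yes\\
triangle & cycles the sides & no & yes\\
triangle & stabilizes a side & yes & yes\\
any other & any & yes & yes\\
\hline
\end{tabular}

\smallskip
$(*)$: some $\alpha\in\operatorname{Aut}(E,O)$ with $\alpha\ne1$ fixes $3\tau$.
\end{table}

\begin{thm}\label{planes}
Table \ref{table} determines which quantum $\PP^2$'s are decomposable, and which are graded Morita equivalent to a decomposable algebra.
\end{thm}

Both statements reduce to the study of one automorphism of $E$, namely $\theta=\nu^{-1}\sigma^2$.

\begin{prop}\label{fixed}
For nonzero $p\in V^*$, the subspace $\ker p$ generates a quantum $\PP^1$ if and only if $p\in E$ and $\theta(p)=p$. Hence $A$ is decomposable if and only if $\theta$ has a fixed point.
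\end{prop}

\begin{proof}
Since $\Lambda_4=0$, condition (4) of Theorem \ref{hyperplane} says that $qp=0$ and $q\Lambda_1p=0$ for some $q\ne0$. As $\epsilon(qap)=\epsilon(ap\,\nu(q))$, the second equation means $p\,\nu(q)=0$. So the condition is $p=\sigma(q)$ and $\sigma(p)=\nu(q)$, that is, $\theta(p)=p$. By Lemma \ref{hilbert}, any decomposition of $A$ has as factors a quantum $\PP^1$ and $\K[z]$. Now apply Theorem \ref{hyperplane}.
\end{proof}

\begin{lemma}\label{projection}
Let $u\in E$ and $u'=\theta^{-1}(u)$. In suitable coordinates on $\PP^1$, the projections $\pi_u,\pi_{u'}$ from these points satisfy $\pi_u=\pi_{u'}\sigma$ at all points of $E$ where both sides are defined.
\end{lemma}

\begin{proof}
Let $a=\sigma^{-1}(u)$ and $r=\partial_aw\in R$. As a bilinear form on $V^*$,
$$r(b,c)=\epsilon(abc)=\epsilon(bc\,\nu(a)).$$
Its left kernel is the point $\sigma(a)=u$, and its right kernel is $\sigma^{-1}\nu(a)=u'$. So $r=x\tsr y'-y\tsr x'$, where $x,y$ span the linear forms vanishing at $u$ and $x',y'$ span those vanishing at $u'$. The equation $r(b,\sigma(b))=0$ for $b\in E$ is the assertion.
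\end{proof}

\begin{proof}[Proof of Theorem \ref{planes}]
We first decide when $\theta$ has a fixed point.

Suppose $E$ is neither smooth of dimension one nor a triangle. If $E_{\rm red}$ is $\PP^2$ or a line, every automorphism has a fixed point. If $E$ is the union of a line and an irreducible conic, then $\nu$ and $\sigma^2$ both stabilize the line, so $\theta$ fixes a point on it. In all other cases $E_{\rm red}$ has exactly one singular point, which is fixed.

Suppose $E$ is a triangle. Let $u$ lie on a side $L$ and not be a vertex. Since $\pi_u$ contracts $L$, Lemma \ref{projection} shows that $\pi_{u'}$ contracts $\sigma(L)$, so $u'\in\sigma(L)$. Thus $\theta^{-1}$ and $\sigma$ induce the same permutation of the sides. If this is a $3$-cycle, no point is fixed. Otherwise $\theta$ stabilizes a side and fixes a point on it.

Suppose $E$ is a smooth cubic and $\LL=\mathcal O_E(1)$. Lemma \ref{projection} gives $\LL(-u)\cong\sigma^*(\LL(-u'))$. Summing divisors in the group law, we get $-u=c-\sigma^{-1}(u')$ with $c=3\sigma^{-1}(O)$. Hence
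$$\theta^{-1}(u)=\sigma(u+c).$$
If $\sigma$ is translation by $\tau$, then $c=-3\tau$ and $\theta$ is translation by $2\tau$. It has a fixed point exactly when $2\tau=0$. If $\sigma$ is not a translation, the morphism $u\mapsto\theta^{-1}(u)-u$ is nonconstant, hence surjective, so $\theta$ has a fixed point. By Proposition \ref{fixed}, the third column of the table is established.

For the fourth column, two cases remain. If $\sigma$ cycles the sides of a triangle, there are coordinates in which
$$\sigma[0:b:c]=[\lambda_1c:0:b],\quad\sigma[a:0:c]=[c:\lambda_2a:0],\quad\sigma[a:b:0]=[0:a:\lambda_3b].$$
Rescaling the coordinates by $s_1,s_2,s_3$ multiplies $\lambda_1,\lambda_2,\lambda_3$ by $s_1s_2s_3$ divided by $s_3^3,s_1^3,s_2^3$ respectively. So we may assume the $\lambda_i$ are equal. Then $\sigma$ commutes with the linear map $\kappa[a:b:c]=[c:a:b]$. Theorem \ref{morita} applies to $\sigma'=\kappa^{-1}\sigma$, which stabilizes every side and so gives a decomposable algebra.

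Finally let $\sigma$ be translation by $\tau$ on a smooth cubic. Write $\sigma'(x)=\alpha x+\tau'$ with $\alpha\in\operatorname{Aut}(E,O)$. Then $(\sigma')^i\sigma^{-i}(x)=\alpha^ix+b_i$, where $b_0=0$ and
$$b_{i+1}=\alpha b_i-\alpha^{i+1}\tau+\tau'.$$
Such a map extends to $\PP^2$ exactly when it preserves $\LL$, that is, when $3b_i=0$. The conditions $3b_1=3b_2=0$ are equivalent to
\begin{equation}\label{three}
3\tau'=\alpha(3\tau)=3\tau,
\end{equation}
and \eqref{three} implies $3b_i=0$ for all $i\in\Z$. If $(*)$ holds, take that $\alpha$ and $\tau'=\tau$. Then $\sigma'$ is not a translation, and its algebra is decomposable. Conversely, suppose \eqref{three} holds and the algebra of $\sigma'$ is decomposable. Either $\alpha\ne1$, or $2\tau'=0$ and $3\tau$ is fixed by $-1$. In both cases $(*)$ holds.
\end{proof}

\begin{rmk}
Let $\sigma$ be translation by a point of order two. Then every $p\in E$ yields a factor $B_p$. The automorphism of the point scheme $\PP^1$ of $B_p$ is the one induced by $\sigma$ through $\pi_p$. It has order two, because $\sigma$ is neither the identity nor the covering involution $x\mapsto-p-x$. So $B_p\cong\K_{-1}[x,y]$ if $\chr\K\neq2$, and $B_p$ is the Jordan plane if $\chr\K=2$. This carries \cite[Theorems 1.3 and 1.4]{CG2} over to all characteristics.
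\end{rmk}

\begin{rmk}\label{exception}
If $\chr\K\ne2,3$, condition $(*)$ says that $6\tau=0$, or that $j(E)=0$ and $3\tau$ is one of the two nonzero points fixed by an automorphism of order three. In the latter case the Sklyanin algebra is Morita equivalent to a decomposable algebra; in characteristic $0$ this equivalence also follows from \cite{IM2}. By \eqref{three} it is not Morita equivalent to any elliptic $S(1,1,c)$, since for those $3\tau$ has order two. The sentence following Theorem 1.3 of \cite{CG2} therefore needs this exception. That theorem itself is unaffected.
\end{rmk}

\section{Twists of graded Clifford algebras}

From now on $\chr\K=0$. Let $V$ and $Y$ be $n$-dimensional, and let $*:V\times V\to Y$ be symmetric and bilinear with $v*v\ne0$ for all $v\ne0$. For a subspace $W$, write $W*W$ for the span of all products of elements of $W$. Fewer than $\dim W$ quadrics on $W$ have a nontrivial common zero, so
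\begin{equation}\label{ineq}
\dim(W*W)\ge\dim W.
\end{equation}
The \emph{graded Clifford algebra} $C(V)$ is the enveloping algebra of the Lie superalgebra $V\oplus Y$, where $V$ is odd, $Y$ is even and central, and $[v,v']=v*v'$. It is a quantum $\PP^{n-1}$ with Hilbert series $(1-t)^{-n}$. Its relations $R_0$ are the symmetric tensors killed by $*$. See \cite{AL,LB} and \cite[Theorem 4.2]{CV}.

Fix a graded automorphism $\phi$ of $C(V)$. Call $W\subseteq V$ \emph{admissible} if $\phi(W)=W$ and $\dim(W*W)=\dim W$.

\begin{thm}\label{clifford}
For $n\ge3$, the algebra $A=C(V)^\phi$ is decomposable if and only if one of the following holds:
\begin{enumerate}
\item $V$ has an admissible hyperplane;
\item $V=W\oplus U$ with $W,U$ nonzero and $\phi$-stable, and $(W*W)\cap(U*U)=0$.
\end{enumerate}
In case (2), $W$ and $U$ are admissible.
\end{thm}

\begin{proof}
By the Poincar\'e-Birkhoff-Witt theorem, a nonzero admissible $W$ generates the subalgebra $C(W)^\phi$, a quantum projective space of global dimension $\dim W$. In case (1), apply Theorem \ref{hyperplane}. In case (2), inequality \eqref{ineq} shows that $W$ and $U$ are admissible and $Y=(W*W)\oplus(U*U)$. So $V\oplus Y$ is the vector space direct sum of two Lie subalgebras, and $C(W)\tsr C(U)\to C(V)$ is bijective. This remains true after twisting.

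Conversely, let $B$ be a factor of $A$ with $W=B_1$ of dimension $m\ge2$. By Lemma \ref{hilbert}, $B$ has $\binom m2$ quadratic relations. The map $1\tsr\phi$ identifies them with $R_0\cap(W\tsr\phi(W))$. These tensors are symmetric, so they lie in $W_0\tsr W_0$, where $W_0=W\cap\phi(W)$. With $m_0=\dim W_0$, inequality \eqref{ineq} gives
$$\binom m2=\binom{m_0+1}2-\dim(W_0*W_0)\le\binom{m_0}2.$$
Hence $m_0=m$ and $W$ is admissible. If the other factor is $\K[z]$, we are in case (1). Otherwise its degree-one part $U$ is also admissible. Then $W*W$ and $U*U$ lie in the degree-two parts of different factors, so they meet in $0$.
\end{proof}

\begin{ex}\label{counter}
Let $V=Y=\K^4$. For $v=(a,b,c,d)$ put
$$v*v=(ab+2cd,\ b^2+d^2,\ a^2+c^2,\ a^2+bd).$$
If this vanishes, then $c=\pm ia$ and $d=\pm ib$, where $i^2=-1$. The first entry then gives $ab=0$, and the last gives $a=b=0$. So $C(V)$ is defined. Each of the four quadrics is an eigenvector of $\phi=\operatorname{diag}(1,i,-1,-i)$, so $A=C(V)^\phi$ is a quantum $\PP^3$.

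The $\phi$-stable subspaces are the coordinate subspaces, and $\dim(W*W)$ is the rank of the four quadrics restricted to $W$. This rank is $4$ on each coordinate hyperplane, and $3$ on the planes $\{a=b=0\}$ and $\{c=d=0\}$. It is $2$ on the other four coordinate planes. In particular, the complementary planes $\{a=c=0\}$ and $\{b=d=0\}$ generate quantum $\PP^1$'s.

However, $ab+2cd$ vanishes on all four admissible planes. For any two of them, $W*W$ and $U*U$ are two-dimensional subspaces of the same hyperplane of $Y$, so they intersect nontrivially. By Theorem \ref{clifford}, $A$ is indecomposable.
\end{ex}

\section{Sklyanin algebras of arbitrary dimension}

Let $E$ be an elliptic curve, $\tau\in E$, and $\LL$ a line bundle of degree $n\ge3$. Put $V=H^0(E,\LL)$, and view $V\tsr V$ as sections on $E\times E$. Following \cite{OF} and \cite[Definition 1.1]{Sm1}, the \emph{Sklyanin algebra} is $A_n(E,\tau)=T(V)/\langle R\rangle$, where a nonzero tensor lies in $R$ when its divisor has the form
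$$\{(x,x+(n-2)\tau):x\in E\}+G.$$
Here $G$ is effective, is stable under $(x,y)\mapsto(y+2\tau,x-2\tau)$, and contains the fixed curve of this involution with even multiplicity. Tate and Van den Bergh \cite{TV} proved that $A_n(E,\tau)$ is a quantum $\PP^{n-1}$ with Hilbert series $(1-t)^{-n}$.

\begin{thm}\label{sklyanin}
The algebra $A_n(E,\tau)$ is decomposable if and only if $n\tau=0$, or $2d\tau=0$ for a divisor $d<n$ of $n$, or $n=4$ and $8\tau=0$.
\end{thm}

The proof concludes the section. Put $\rho=2\tau$ and $\xi=n\tau$, so that $2\xi=n\rho$. Write $t_a$ for translation by $a$. We use the coordinates $(u,v)=(x,y+\rho)$ on $E\times E$. In them the involution is the flip, and the curve above is $\Gamma=\{v=u+\xi\}$. A subspace $W$ in the second tensor factor becomes $W'=t_{-\rho}^*W$, whose divisors are those of $W$ moved by $t_\rho$.

\subsection{The case $2n\tau\ne0$}
The arguments here are related to the description of linear modules in \cite{St}, but do not rely on it.

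\begin{lemma}\label{ranktwo}
Assume $2\xi\ne0$. Let $f\in R$ have rank two, so $f\in P\tsr P'$ for pencils $P$ and $P'$. Then $P$ and $P'$ have the same base divisor. The maps $\pi,\pi':E\to\PP^1$ they define have degree two and, in suitable coordinates, satisfy $\pi'(u+\xi)=\pi(u)$.
\end{lemma}

\begin{proof}
Let $D,D'$ be the base divisors. In suitable coordinates the divisor of $f$ is $D\times E+E\times D'+Z$, where $Z=\{\pi(u)=\pi'(v)\}$ is reduced and has no horizontal or vertical component. It contains $\Gamma$, so $\pi'(u+\xi)=\pi(u)$. Symmetry of $G$ shows that $D=D'$ and that $Z-\Gamma$ is symmetric.

Let $\Phi$ be a general fibre of $\pi$, and let $a\ne b$ lie in $\Phi$. Then $(a,b+\xi)$ is a general point of a component of $Z-\Gamma$. Its flip $(b+\xi,a)$ therefore lies on $Z$ and not on $\Gamma$. In other words,
$$\pi(b+\xi)=\pi(a-\xi)\qquad\text{and}\qquad a\ne b+2\xi.$$
Suppose $|\Phi|\ge3$. Any two points of $\Phi$ can be compared with a third, so the first relation shows that $t_\xi(\Phi)$ is a fibre and contains $t_{-\xi}(\Phi)$. Thus $b+2\xi\in\Phi$ for $b\in\Phi$. The second relation forces $b+2\xi=b$, a contradiction. As $E$ is not rational, $\deg\pi=2$.
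\end{proof}

\begin{prop}\label{necessary}
Assume $2\xi\ne0$. Let $W\subseteq V$ have dimension $m\ge2$, and suppose $K_m\cap W^{\tsr m}\ne0$. Then $(n-m)\rho=0$.
\end{prop}

\begin{proof}
Take a nonzero $f\in K_m\cap W^{\tsr m}$, viewed as a section on $E^m$. Use the coordinates $u_i=x_i+(i-1)\rho$, and put $\Gamma_{ij}=\{u_j=u_i+\xi\}$ for $i<j$. Since $f\in K_m$, the divisor $(f)_0-\Gamma_{i,i+1}$ is effective and stable under the transposition $(i\ \,i+1)$. The divisor $\sum_{j<l}\Gamma_{jl}-\Gamma_{i,i+1}$ is also stable under it. Therefore $(f)_0-\sum_{j<l}\Gamma_{jl}$ is stable under $S_m$. Its coefficient along $\Gamma_{12}$ is nonnegative, so the same is true along every $\Gamma_{ij}$. Hence $f$ vanishes on all the $\Gamma_{ij}$.

Fix general $u_3,\dots,u_m$ and put $a_j=u_j-\xi$ for $3\le j\le m$. Then $f$ restricts to a nonzero element of $R$ lying in $P\tsr P'$, where $P\subseteq W$ and $P'\subseteq W'$ are the pencils of sections vanishing at all the $a_j$. This element has rank two, because its divisor contains $\Gamma$. So Lemma \ref{ranktwo} applies.

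Let $D$ be the base divisor of $W$. Let $\psi:E\to C\subseteq\PP^{m-1}$ be the map defined by $W$, of degree $\delta$ onto its image, and put $\psi'=\psi t_{-\rho}$. By the general position theorem \cite[III.1]{ACGH}, the span of $m-2$ general points of $C$ meets $C$ only in those points, each with multiplicity one. So the base divisors of $P$ and $P'$ are
$$D+\sum_j\psi^*\psi(a_j)\qquad\text{and}\qquad t_\rho(D)+\sum_j(\psi')^*\psi'(a_j),$$
and $2=\deg\pi=\delta(\deg C-m+2)$. The two base divisors are equal and the $a_j$ are general. Hence $D=t_\rho(D)$, and the two sums over $j$ agree. Summing the points of $D$ gives $(\deg D)\rho=0$.

Now $\deg D=n-\delta\deg C$. This equals $n-m$ if $\delta=1$, and also if $m=2$. It remains to exclude $\delta=2$ with $m\ge3$. In that case $\deg C=m-1$ and $C\cong\PP^1$. So $\psi$ and $\pi$ have the same fibres $\{a,c-a\}$, for some $c\in E$, while $\psi'$ and $\pi'$ have the fibres $\{a,c+2\rho-a\}$. Equality of the two sums, for general $a_j$, forces $2\rho=0$. The relation $\pi'(u+\xi)=\pi(u)$ forces $2\rho=2\xi$. This contradicts $2\xi\ne0$.
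\end{proof}

\subsection{The case $2n\tau=0$}
Now $n\rho=0$, so $t_\rho$ preserves the class of $\LL$. It lifts to $\phi\in GL(V)$ with $(\phi x)_0=t_\rho((x)_0)$. Our change of coordinates replaces $R$ by $(1\tsr\phi)R$, and $\Gamma$ is now symmetric. A tensor has a symmetric divisor exactly when it is symmetric or skew, and its multiplicity along the diagonal is even or odd accordingly.

If $\xi=0$, then $\Gamma$ is the diagonal and $(1\tsr\phi)R$ consists of the skew tensors. So $A_n(E,\tau)$ is the twist of a polynomial ring by $\phi$.

If $\xi\ne0$, then $(1\tsr\phi)R$ consists of the symmetric tensors vanishing on $\Gamma$. Let $\bar\LL$ be the norm of $\LL$ to $\bar E=E/\langle\xi\rangle$. It has degree $n$, so $Y=H^0(\bar E,\bar\LL)$ has dimension $n$. The sections
$$x*y=x\cdot t_\xi^*y+y\cdot t_\xi^*x$$
descend to $Y$. For $x\neq0$, the section $x*x$ is nonzero and its divisor is the pushforward of $(x)_0$. Hence $A_n(E,\tau)=C(V)^\phi$. For related identifications with Clifford algebras and with twists, see \cite{DL} and \cite{CKS}.

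\begin{prop}\label{small}
If $2\xi=0\ne\xi$ and $\rho$ has order $e<n$, then $A_n(E,\tau)$ is decomposable.
\end{prop}

\begin{proof}
Note that $e$ divides $n$. Let $D_2$ be a sum of $n/e-1$ orbits of $t_\rho$, and let $D_1$ be a general orbit. Their pushforwards $\bar D_1,\bar D_2$ to $\bar E$ have disjoint supports. Translating $D_1$ moves the class of $\bar D_1$, so the degree-zero bundle $\bar\LL(-\bar D_1-\bar D_2)$ is nontrivial.

The spaces $W=H^0(\LL(-D_1))$ and $U=H^0(\LL(-D_2))$ are $\phi$-stable, of dimensions $n-e$ and $e$. Since $W*W$ and $U*U$ are spanned by elements of the form $x*x$,
$$(W*W)\cap(U*U)\subseteq H^0(\bar\LL(-\bar D_1-\bar D_2))=0.$$
This also gives $W\cap U=0$. Apply Theorem \ref{clifford}(2).
\end{proof}

\begin{prop}\label{full}
If $2\xi=0\ne\xi$ and $\rho$ has order $n$, then $A_n(E,\tau)$ is decomposable if and only if $n=4$.
\end{prop}

\begin{proof}
A $t_\rho$-stable divisor in $|\LL|$ is a single orbit, and only finitely many orbits have the required sum. So the eigenspaces of $\phi$ are lines. Rescale $\phi$ so that $\phi^n=1$, and let $\zeta$ be a primitive $n$th root of unity. Then $V$ has a basis $x_i$, $i\in\Z/n$, with $\phi x_i=\zeta^ix_i$. The divisors $D_i$ of the $x_i$ are pairwise disjoint orbits. The product $x_i*x_k$ has weight $i+k$ for the action of $\phi$ on $Y$.

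We claim that the $x_j*x_j$ form a basis of $Y$, and that if $i\ne k$ and $i+k=2j$, then $x_j*x_j$ occurs in $x_i*x_k$ with nonzero coefficient.

If $n$ is odd, the $x_j*x_j$ are nonzero with distinct weights, so we need only show $x_i*x_k\ne0$. Otherwise $D_i+t_\xi(D_k)=D_k+t_\xi(D_i)$, and disjointness gives $D_i=t_\xi(D_i)$. This is impossible, as $D_i$ has an odd number of points.

If $n$ is even, then $\xi=(n/2)\rho$. Under a suitable isomorphism $t_\xi^*\LL\cong\LL$ we have
\begin{equation}\label{even}
x_i*x_k=\big((-1)^i+(-1)^k\big)\,x_i\cdot x_k\in H^0(E,\LL^2).
\end{equation}
For $i\equiv k\pmod 2$ this section has divisor $D_i+D_k$, so distinct pairs $\{i,k\}$ give nonproportional sections. The only squares of weight $2j$ are those of $x_j$ and $x_{j+n/2}$. Both parts of the claim follow.

Call $S\subseteq\Z/n$ \emph{closed} if $j\in S$ whenever $i+k=2j$ for distinct $i,k\in S$. An admissible subspace $W$ is spanned by $\{x_i:i\in S\}$ for some $S$. By dimension, $W*W$ is spanned by the $x_i*x_i$ with $i\in S$, so the claim shows that $S$ is closed. Singletons are also closed. Hence, if the algebra is decomposable, Theorem \ref{clifford} yields a partition of $\Z/n$ into two nonempty closed sets.

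Break the cycle $\Z/n$ into maximal runs of consecutive elements lying in the same part. Consider a run, say $1,\dots,\ell$, so that $0$ and $\ell+1$ lie in the other part. If $\ell$ is odd, the midpoint of $0$ and $\ell+1$ lies in the run, so these two residues coincide and $\ell=n-1$. The complementary run then has odd length $1$, and the same argument gives $1=n-1$, which is false. So every run has even length, and $\ell+2$ lies in the other part as well. The midpoint of $0$ and $\ell+2$ lies in the run, so $\ell=n-2$. There are at least two runs, whence $2(n-2)\le n$. Since $n-2$ is even and positive, $n=4$.

For $n=4$, take $W=\operatorname{span}(x_0,x_1)$ and $U=\operatorname{span}(x_2,x_3)$. By \eqref{even}, $x_0*x_1=x_2*x_3=0$. So $W*W$ and $U*U$ are spanned by disjoint parts of a basis of $Y$, and Theorem \ref{clifford}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sklyanin}]
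Each listed condition implies $2\xi=0$. Suppose that $2\xi\ne0$ and that the algebra has factors of global dimensions $m\ge2$ and $n-m$. By Lemma \ref{hilbert} and Proposition \ref{necessary}, $(n-m)\rho=0$. If $n-m=1$, then $\rho=0$. If $n-m\ge2$, the other factor gives $m\rho=0$. Either way $2\xi=n\rho=0$, a contradiction.

If $\xi=0$, a $\phi$-stable hyperplane generates a twist of a polynomial ring in $n-1$ variables, so Theorem \ref{hyperplane} gives a decomposition. If $2\xi=0\ne\xi$, the order of $\rho$ divides $n$. It is less than $n$ exactly when $2d\tau=0$ for a divisor $d<n$ of $n$. Propositions \ref{small} and \ref{full} complete the proof.
\end{proof}

\end{document}
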